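\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\bs}{\backslash}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\title{A short proof of cohomological nonvanishing for algebraic fundamental groups of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

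\begin{document}

\maketitle

\begin{abstract}
Let $\Gam < \PU(n,1)$ be a cocompact arithmetic lattice of simplest type. Stover showed that every sufficiently small open subgroup of the profinite completion $\wh{\Gam}$ has nonzero $\bbF_p$ cohomology in each degree $j \le 2n$, provided that the prime $p$ is large. This note gives a one-page proof that works for every prime. The proof starts from the degree one case, a 1977 theorem of Kazhdan, and otherwise uses only density of the commensurator and basic Hodge theory. An independent final section replaces Kazhdan's theorem and the commensurator with the classical transformation law for theta functions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
%%%%%%%%%%%%%%%%%%%%

For a group $\Gam$ and a finite commutative ring $R$ with trivial action, the map from $\Gam$ to its profinite completion $\wh{\Gam}$ induces a homomorphism of graded rings
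\begin{equation}\label{eq:Res}
\res : H^*(\wh{\Gam}, R) \lra H^*(\Gam, R),
\end{equation}
where the source is continuous cohomology. It is always bijective in degrees $0$ and $1$. It is bijective in all degrees when $\Gam$ is \emph{good} in the sense of Serre \cite[\S I.2.6]{Serre}.

Now take $\Gam$ to be a torsion-free cocompact lattice in $\PU(n,1)$, acting on the unit ball $\bbB^n \subset \bbC^n$. The \emph{ball quotient} $\Gam \bs \bbB^n$ is an aspherical projective manifold with algebraic fundamental group $\wh{\Gam}$. Goodness would force $\wh{\Gam}$ to have cohomology in degree $2n$. For arithmetic lattices of simplest type, which are those defined by hermitian forms over CM fields, Stover obtained such cohomology without knowing goodness. His main theorem \cite[Thm.\ 1.1]{Stover} is the following statement for sufficiently large $p$. The purpose of this note is to give a simpler proof, which also removes that restriction.

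\begin{thm}\label{thm:Main}
For every cocompact arithmetic lattice $\Gam < \PU(n,1)$ of simplest type, $\wh{\Gam}$ has an open subgroup $\wh{\Gam}_0$ such that
\[
H^j(\wh{\Del}, \bbF_p) \neq 0
\]
whenever $\wh{\Del} \le \wh{\Gam}_0$ is open, $0 \le j \le 2n$, and $p$ is prime.
\end{thm}

The bound on virtual cohomological dimension in \cite[Cor.\ 1.2]{Stover} therefore holds at each prime separately.

\begin{cor}\label{cor:Main}
With $\Gam$ as in Theorem~\ref{thm:Main}, every open subgroup $\wh{\Lambda} \le \wh{\Gam}$ has $p$-cohomological dimension $\mathrm{cd}_p(\wh{\Lambda}) \ge 2n$ for every prime $p$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:Main} gives $\mathrm{cd}_p(\wh{\Lambda} \cap \wh{\Gam}_0) \ge 2n$, and $\mathrm{cd}_p$ cannot increase on passing to a closed subgroup \cite[\S I.3.3]{Serre}.
\end{proof}

\subsubsection*{Comments on the main result}

\begin{rem}
The possibility that Theorem~\ref{thm:Main} holds for all primes was raised in \cite[Rem.\ 1.5]{Stover}. For fixed $\Del$ and large $p$, the proof below also shows that the fundamental class in $H^{2n}(\Del, \bbF_p)$ comes from $\wh{\Del}$; see Remark~\ref{rem:Fund}. Stover's further theorems on the canonical class and on surjectivity in low degrees \cite[Thms.\ 1.3 and 1.4]{Stover} are neither used nor reproved here.
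\end{rem}

\begin{rem}\label{rem:Kazhdan}
Since $\Gam$ is finitely generated, the case $j = 1$ of Theorem~\ref{thm:Main}, even for large $p$ only, is equivalent to Kazhdan's theorem that a finite index subgroup of $\Gam$ maps onto $\bbZ$ \cite{Kazhdan}. Any proof must therefore use or reprove that fact. Section~\ref{sec:Proof} needs simplest type for nothing else. Thus an arbitrary cocompact arithmetic lattice in $\PU(n,1)$ satisfies the conclusion of Theorem~\ref{thm:Main} if and only if it has a finite index subgroup with positive first Betti number.
\end{rem}

\subsubsection*{Comments on the proof and organization of the paper}

The idea of obtaining profinite classes from cup products of degree one classes is Stover's. His proof builds nonzero products from the bottom up. Venkataramana's theorem on Hecke translates \cite[Thm.\ 8]{Venky} reaches degree $n$. To go higher, he combines the hard Lefschetz theorem with the theorem that the canonical class is virtually a linear combination of products of degree one classes \cite[Cor.\ 3.6]{StoverToledo}, which rests on work of Bergeron, Millson, and Moeglin \cite{BMM}. The products are then transferred to the profinite completion using the Albanese variety and goodness of its fundamental group.

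None of these steps is needed if one starts at the top. If $\Omega \neq 0$ is a product of $n$ holomorphic one-forms, then $\Omega \wedge \overline{\Omega}$ has nonzero integral. Hence some product of $2n$ integral degree one classes is nonzero, and so are all its subproducts. Reducing modulo a high power of $p$, instead of modulo $p$, handles every prime.

The existence of $\Omega$ on a finite cover is known; compare Clozel's work on products of holomorphic classes \cite{Clozel}. It is a weak form of Eyssidieux's theorem that the Albanese map is virtually an immersion \cite{Eyssidieux}, \cite[Thm.\ 24]{LIP}. Only one point of the ball matters here, so the first step of Eyssidieux's argument suffices, and a version of it is given in full.

Section~\ref{sec:Proof} contains the entire proof of Theorem~\ref{thm:Main}. Section~\ref{sec:Theta} is for the reader who prefers not to quote Kazhdan's theorem. It constructs the required one-forms from derivatives of theta functions, an idea due to Shimura \cite{Shimura}.

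%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{sec:Proof}
%%%%%%%%%%%%%%%%%%%%

On a compact K\"ahler manifold $X$, holomorphic one-forms are closed, and their classes and the conjugate classes span $H^1(X, \bbC)$ \cite[\S 0.7]{GH}. If $X = \Del \bs \bbB^n$ with $\Del$ torsion-free, then $X$ is aspherical and its cohomology ring is identified with that of $\Del$.

Let $\Gam < \PU(n,1)$ be a cocompact arithmetic lattice of simplest type. The definition, recalled in Section~\ref{sec:Theta}, enters only through two classical facts.
\begin{enumerate}
\item[(a)] Some finite index subgroup of $\Gam$ has positive first Betti number \cite[Thm.\ 1]{Kazhdan}.
\item[(b)] The commensurator of $\Gam$, that is, the group of $c \in \PU(n,1)$ for which $c^{-1} \Gam c$ is commensurable with $\Gam$, is dense in $\PU(n,1)$. This holds for all arithmetic lattices, by real approximation \cite[Thm.\ 7.7]{PR}.
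\end{enumerate}

\begin{thm}\label{thm:Forms}
There are a torsion-free finite index subgroup $\Gam_0 \le \Gam$ and $\Gam_0$-invariant holomorphic one-forms $\omega_1, \dots, \omega_n$ on $\bbB^n$ such that $\omega_1 \wedge \dots \wedge \omega_n$ is not identically zero.
\end{thm}

\begin{proof}
By (a) and Selberg's lemma, some torsion-free $\Gam_1 \le \Gam$ of finite index has positive first Betti number. Hence there is a nonzero $\Gam_1$-invariant holomorphic one-form $\omega$ on $\bbB^n$. Fix a point $x$ where $\omega$ does not vanish. The stabilizer of $x$ in $\PU(n,1)$ acts on the holomorphic cotangent space $T_x^* \bbB^n$ as the full unitary group $\U(n)$, so the orbit of $\omega_x$ spans that space. Thus the open set
\[
\left\{ (c_1, \dots, c_n) \in \PU(n,1)^n \ :\ (c_1^* \omega \wedge \dots \wedge c_n^* \omega)_x \neq 0 \right\}
\]
is nonempty. By (b), it contains a tuple with every $c_\nu$ in the commensurator. The forms $\omega_\nu = c_\nu^* \omega$ are then invariant under the finite index subgroup $\Gam_0 = \Gam_1 \cap \bigcap_\nu c_\nu^{-1} \Gam_1 c_\nu$.
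\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $\Gam_0$ and $\omega_1, \dots, \omega_n$ from Theorem~\ref{thm:Forms}. The completion $\wh{\Gam}_0$ is open in $\wh{\Gam}$, and each of its open subgroups is the completion $\wh{\Del}$ of a finite index subgroup $\Del \le \Gam_0$. The $\omega_\nu$ and their conjugates descend to closed forms on $X = \Del \bs \bbB^n$, and
\[
i^{n^2} \int_X \omega_1 \wedge \dots \wedge \omega_n \wedge \overline{\omega}_1 \wedge \dots \wedge \overline{\omega}_n > 0.
\]
Indeed, if $\omega_1 \wedge \dots \wedge \omega_n = f \, dz_1 \wedge \dots \wedge dz_n$ locally, then $i^{n^2}$ times the integrand is $2^n |f|^2$ times the euclidean volume form. So the $2n$-fold cup product on $H^1(X, \bbC)$ is not identically zero. It is multilinear and the integral classes span $H^1(X, \bbC)$, so there are $a_1, \dots, a_{2n}$ in $H^1(X, \bbZ) = \Hom(\Del, \bbZ)$ for which the integer
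\[
m = \langle a_1 \cup \dots \cup a_{2n}, [X] \rangle
\]
is nonzero.

Given a prime $p$, choose a power $q$ of $p$ that does not divide $m$. The reduction of $a_\nu$ modulo $q$ is a homomorphism from $\Del$ to a finite group, so it extends to a continuous homomorphism $\wh{a}_\nu : \wh{\Del} \to \bbZ/q$. View $\wh{a}_\nu$ as a class in $H^1(\wh{\Del}, \bbZ/q)$. Since \eqref{eq:Res} respects cup products,
\[
\langle \res(\wh{a}_1 \cup \dots \cup \wh{a}_{2n}), [X] \rangle = m \bmod q \neq 0.
\]
Thus $\wh{a}_1 \cup \dots \cup \wh{a}_{2n}$ is nonzero, hence so is its factor $\wh{a}_1 \cup \dots \cup \wh{a}_j$ for each $0 \le j \le 2n$, the empty product being $1$. In particular $H^j(\wh{\Del}, \bbZ/q) \neq 0$.

If $H^j(\wh{\Del}, \bbF_p)$ were zero, then the exact sequences
\[
H^j(\wh{\Del}, \bbZ/p^k) \lra H^j(\wh{\Del}, \bbZ/p^{k+1}) \lra H^j(\wh{\Del}, \bbF_p)
\]
and induction would give $H^j(\wh{\Del}, \bbZ/p^k) = 0$ for all $k \ge 1$. This fails for $p^k = q$, and the theorem is proved.
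\end{proof}

\begin{rem}\label{rem:Fund}
If $p \nmid m$, one can take $q = p$. The map $H^j(\wh{\Del}, \bbF_p) \to H^j(\Del, \bbF_p)$ is then nonzero for all $0 \le j \le 2n$ and surjective for $j = 2n$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%
\section{Theta functions}\label{sec:Theta}
%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~\ref{thm:Forms} again, without (a) or (b). Nothing above depends on it.

First recall the lattices in question. Let $E$ be a CM field of degree $2d$, and let $h$ be a nondegenerate hermitian form, linear in the first variable, on an $E$-vector space $V$ of dimension $n+1$. Each embedding $\tau : E \to \bbC$ gives a complex hermitian space $(V_\tau, h_\tau)$. Assume that $h_\sigma$ has signature $(n,1)$ for one embedding $\sigma$ and that $h_\tau$ is definite for $\tau \neq \sigma, \overline{\sigma}$. Realize $\bbB^n$ as the space of negative lines $\ell \subset V_\sigma$. A lattice $\Gam < \PU(n,1)$ is \emph{arithmetic of simplest type} if, for some such data, it is commensurable with the image of the stabilizer in $\SU(V,h)$ of a full $\bbZ$-lattice in $V$. The choice of $\bbZ$-lattice does not matter.

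Write $\ell^\circ \subset V_\sigma^*$ for the annihilator of $\ell$. Since $T_\ell \bbB^n = \Hom(\ell, V_\sigma/\ell)$, there is an equivariant identification
\begin{equation}\label{eq:Cotangent}
T_\ell^* \bbB^n = \ell \otimes \ell^\circ.
\end{equation}

Set $g = d(n+1)$, and let $\frakH_g$ be the Siegel space of symmetric complex $g \times g$ matrices with positive definite imaginary part. A real symplectic matrix $M = \left(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\right)$ acts on it by $MZ = (AZ+B)J^{-1}$, where $J = CZ+D$. For $r \in \bbR^g$, $u \in \bbC^g$, and $Z \in \frakH_g$, put
\[
\theta_r(u, Z) = \sum_{x \in r + \bbZ^g} \exp(\pi i\, x^T Z x + 2 \pi i\, x^T u).
\]
The input for this section is the following case of the theta transformation formula; see \cite[\S 8.6]{BL} or \cite[Chs.\ II and V]{Igusa}.

\begin{thm}\label{thm:Theta}
Suppose $r \in \frac{1}{N}\bbZ^g$ and $M \in \Symp_{2g}(\bbZ)$ is congruent to the identity modulo $2N$. Fix a holomorphic square root of $\det(J)$ on $\frakH_g$. Then
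\[
\theta_r\big((J^T)^{-1} u, MZ\big) = \zeta \det(J)^{1/2} \exp(\pi i\, u^T J^{-1} C u)\, \theta_r(u, Z)
\]
for a root of unity $\zeta$ independent of $u$ and $Z$.
\end{thm}

Comparing the terms linear in $u$ shows that the holomorphic $\bbC^g$-valued function $f_r(Z) = \sum_{x \in r + \bbZ^g} x \exp(\pi i\, x^T Z x)$ satisfies
\begin{equation}\label{eq:Gradient}
f_r(MZ) = \zeta \det(J)^{1/2} J f_r(Z).
\end{equation}
Moreover, for fixed $Z$ the vectors $f_r(Z)$ with $r \in \bbQ^g$ span $\bbC^g$. Indeed, if a linear functional $\lambda$ kills them all, then the continuous periodic function $r \mapsto \lambda(f_r(Z))$ vanishes on $\bbR^g$. Its Fourier coefficient at $k \in \bbZ^g$ is the Gaussian integral
\[
\int_{\bbR^g} \lambda(x)\, e^{\pi i x^T Z x - 2 \pi i k^T x}\, dx = \det(Z/i)^{-1/2}\, e^{-\pi i k^T Z^{-1} k}\, \lambda(Z^{-1} k).
\]
So $\lambda(Z^{-1}k) = 0$ for all $k \in \bbZ^g$, and $\lambda = 0$.

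It remains to map $\bbB^n$ to $\frakH_g$ so that the factors $\det(J)^{1/2}$ and $J$ in \eqref{eq:Gradient} account for the factors $\ell$ and $\ell^\circ$ in \eqref{eq:Cotangent}.

\begin{proof}[Second proof of Theorem~\ref{thm:Forms}]
Choose $\delta \in E$ with $\overline{\delta} = -\delta$ and $-i \sigma(\delta) < 0$. Then $\psi = \mathrm{tr}_{E/\bbQ}(\delta h)$ is an $\SU(V,h)$-invariant symplectic form on the $2g$-dimensional $\bbQ$-vector space $V$. Extend it bilinearly to $V_\bbC = V \otimes_\bbQ \bbC$, and define a hermitian form on $V_\bbC$ by $H(v,w) = -i \psi(v, \overline{w})$. Fix rational coordinates in which $\psi((x,y),(x',y')) = x^T y' - y^T x'$. As usual, $Z \mapsto \{(Zy, y) : y \in \bbC^g\}$ identifies $\frakH_g$ with the space of Lagrangian subspaces of $V_\bbC$ on which $H$ is positive definite, and
\begin{equation}\label{eq:Action}
M(Zy, y) = \big((MZ)Jy, Jy\big).
\end{equation}

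Now $V_\bbC = \bigoplus_\tau V_\tau$, and $H$ is the orthogonal sum of the forms $-i \tau(\delta) h_\tau$, as one checks on vectors in $V$. Conjugation exchanges $V_\tau$ with $V_{\overline{\tau}}$ and changes the sign of $H(v,v)$. Hence $\psi$ pairs $V_\tau$ perfectly with $V_{\overline{\tau}}$ and trivially with all other summands. In particular, it identifies $V_{\overline{\sigma}}$ with $V_\sigma^*$, and the conjugate of $\ell^\perp \subset V_\sigma$ with $\ell^\circ$. For $\ell \in \bbB^n$, the choice of $\delta$ makes $H$ positive on $\ell$ and negative on $\ell^\perp$, hence positive on $\ell^\circ$. In each of the other $d-1$ conjugate pairs of summands, $H$ is positive definite on exactly one member. Let $W$ be the sum of these members. Then
\[
P(\ell) = \ell \oplus \ell^\circ \oplus W
\]
is $\psi$-isotropic, $H$-positive, and of dimension $g$. This defines a holomorphic $\SU(V,h)$-equivariant map $\ell \mapsto Z = Z(\ell)$ from $\bbB^n$ to $\frakH_g$.

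The group $\SU(V,h)$ acts with determinant one on $V_\sigma$ and on $W$, and $\det(\ell^\circ) = \ell \otimes \det(V_\sigma)^*$. So there is an equivariant isomorphism of holomorphic line bundles $\det P(\ell) \cong \ell \otimes \ell$. Let $s(\ell) \in \det P(\ell)$ be the wedge of the vectors $(Z e_\nu, e_\nu)$, where $e_1, \dots, e_g$ is the standard basis of $\bbC^g$. Since $s$ vanishes nowhere and $\bbB^n$ is simply connected, $s = t \otimes t$ for a nowhere vanishing holomorphic section $t(\ell) \in \ell$. If $\gamma \in \SU(V,h)$ has matrix $M$, then \eqref{eq:Action} gives $\gamma s(\ell) = \det(J)\, s(\gamma \ell)$. Therefore
\begin{equation}\label{eq:Root}
t(\gamma \ell) = \pm \det(J)^{-1/2}\, \gamma t(\ell),
\end{equation}
with sign independent of $\ell$.

For $r \in \bbQ^g$, let $\phi_r(\ell)$ be the $\ell^\circ$-component of $(Z f_r(Z), f_r(Z)) \in P(\ell)$. By \eqref{eq:Cotangent}, $\eta_r = t \otimes \phi_r$ is a holomorphic one-form on $\bbB^n$. Since the $f_r(Z)$ span $\bbC^g$, the $\eta_r$ span each cotangent space. Choose $r_1, \dots, r_n$ so that the forms $\omega_\nu = \eta_{r_\nu}$ have nonzero wedge product, and let $N$ be a common denominator for the $r_\nu$.

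Consider the $\gamma \in \SU(V,h)$ whose matrix is integral and congruent to the identity modulo $2N$. Their image in $\PU(n,1)$ meets $\Gam$ in a finite index subgroup $\Gam_1$. For such $\gamma$ and $r = r_\nu$, equations \eqref{eq:Gradient} and \eqref{eq:Action} give $\phi_r(\gamma \ell) = \zeta \det(J)^{1/2}\, \gamma \phi_r(\ell)$. Combining this with \eqref{eq:Root},
\[
\omega_\nu(\gamma \ell) = \pm \zeta\, \gamma\, \omega_\nu(\ell).
\]
Thus $\Gam_1$ acts on each line $\bbC \omega_\nu$ by a character with values in the roots of unity. As $\Gam_1$ is finitely generated, these characters have finite image. Any torsion-free finite index subgroup $\Gam_0$ of their common kernel has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\end{document}
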